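\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Short Proofs for the Threshold-Luce Model]{The Threshold-Luce Model, Regularity, and Choice Overload: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two characterizations of regularity that \citet{cp} obtain for the General Threshold-Luce Model [GTLM]. The necessity of path independence, originally derived from two representation theorems, follows from the fact that probabilities sum to one. The other implications reduce to one inequality between logit denominators. A comparison of signs also gives their characterization of choice overload. No outside result is used.
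\end{abstract}

\maketitle

\section{Introduction}

A decision-maker facing a menu keeps the alternatives whose utility $v$ is close enough to the best available, and then draws one of them by a logit rule \citep{luce}. If the alternatives she keeps always have larger logit weights than those she discards, her behavior follows the General Threshold-Luce Model [GTLM] of \citet{cp}. Their two main theorems determine when she is regular \citep{block}, that is, when enlarging a menu never makes an old alternative more likely. Regularity holds for some such weights exactly when the first stage is path independent [Theorem \ref{thm:some}]. It holds for all such weights exactly when the first stage satisfies Sen's property $\alpha$ and a cardinality condition $\theta$ [Theorem \ref{thm:all}]. We prove both theorems directly from the definitions.

The proofs rest on three observations. First, regularity bounds the choice distribution on a union of two menus, alternative by alternative, by the distribution on the union of their selections. Two distributions ordered in this way are equal, which gives path independence. Second, the selection from a menu consists of its heaviest alternatives, so it can be compared in one step with any other subset of that menu. Third, the ordinary logit weights $e^{\lambda v}$ supply both of the constructions that are needed. A large $\lambda$ turns path independence into regularity, and letting $\lambda$ tend to zero turns regularity into properties $\alpha$ and $\theta$.

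We then turn to the application in \citet{cp}, which identifies choice overload with failures of property $\alpha$ [Theorem \ref{thm:overload}]. Under property $\alpha$, we write the welfare change that accompanies a violation of regularity as a sum of non-negative terms.

\subsection{Related Literature}

Theorems \ref{thm:some}, \ref{thm:all} and \ref{thm:overload} are Theorems 2, 3 and 4 of \citet{cp}, whose proofs are the only earlier ones we know of. They derive the necessity of path independence from the decomposition of path-independent choices into linear orders \citep{aizerman} and the representation of regular choices by capacities \citep{mcclellon}. For sufficiency, they assign powers of two along a linear extension of the revealed preference and distinguish three cases. Their second characterization uses an injection in each direction and an estimate for nearly constant weights. Their welfare result compares cumulative probabilities in three cases and invokes a theorem of Fishburn on stochastic dominance. We dispense with the three outside theorems, the linear extensions, the injections and the estimate, and a single two-way case distinction remains.

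We retain three of their ideas: rapidly increasing weights produce regularity, the uniform rule is the hardest case for regularity, and an alternative that violates property $\alpha$ ranks below everything selected from the smaller menu. Our other devices are also familiar. The summation in Theorem \ref{thm:some} is a probabilistic version of the counting argument by which substitutability and the law of aggregate demand imply the irrelevance of rejected contracts \citep{aygun}. The comparison of signs in Theorem \ref{thm:overload} and Proposition \ref{prop:precision} is the one used to prove the lemma of \citet{neyman}.

Finally, logit rules with restricted support are studied by \citet{ahumada}, \citet{echenique} and \citet{horan}, and menu-dependent thresholds by \citet{aleskerov} and \citet{frick}.

\section{Preliminaries}

A menu is a non-empty subset of a finite set $X$. A choice correspondence $c$ assigns to each menu $A$ a menu $c(A)\subseteq A$. A stochastic choice function $p$ assigns to each menu $A$ a probability distribution $p(\cdot,A)$ on $X$ that vanishes outside $A$. For a function $u$ on $X$ and a set $S\subseteq X$, we write $u(S)=\sum_{z\in S}u(z)$.

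\subsection{The General Luce Model}

First-stage choices $c$ and a logit utility $u:X\to(0,\infty)$ generate the stochastic choice function
\[
p_{u|c}(x,A)=
\begin{cases}
u(x)/u(c(A)) & \text{if } x\in c(A),\\
0 & \text{otherwise.}
\end{cases}
\]
In particular, the support of $p_{u|c}(\cdot,A)$ is $c(A)$.

\subsection{Regularity as a comparison of denominators}

\begin{definition}[Regularity]
$p$ is regular if $p(x,B)\le p(x,A)$ whenever $x\in A\subseteq B$.
\end{definition}

For $p=p_{u|c}$, this inequality is automatic when $x\notin c(B)$. When $x\in c(B)$, its left side is positive, so it requires $x\in c(A)$, and the two sides then have the same numerator. Hence $p_{u|c}$ is regular if and only if
\begin{equation}\label{eq:reg}
x\in c(A)\quad\text{and}\quad u(c(A))\le u(c(B))
\qquad\text{whenever } A\subseteq B \text{ and } x\in A\cap c(B).
\end{equation}

\section{The General Threshold-Luce Model}

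From now on, the first stage is given by a function $v:X\to\mathbb{R}$ and thresholds $\varepsilon(A)\ge0$:
\[
c(A)=\Big\{x\in A:\ v(x)\ge \max_{y\in A}v(y)-\varepsilon(A)\Big\}.
\]
A function $u:X\to(0,\infty)$ is \emph{aligned} if $u(y)>u(z)$ for every menu $B$, every $y\in c(B)$ and every $z\in B\setminus c(B)$. A GTLM is a stochastic choice function $p_{u|c}$ with $c$ as above and $u$ aligned.

In any menu, a selected alternative has a higher value of $v$ than a discarded one. Therefore
\[
u_\lambda(x)=e^{\lambda v(x)}
\]
is aligned for every $\lambda>0$.

\subsection{Regularity for some logit rule}

The first characterization involves the condition of \citet{plott}.

\begin{definition}[Path independence]
$c$ is path independent if any two menus $A$ and $B$ satisfy $c(A\cup B)=c(c(A)\cup c(B))$.
\end{definition}

\begin{theorem}\label{thm:some}
In a GTLM, $c$ is path independent if and only if $p_{u|c}$ is regular for some aligned $u$.
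\end{theorem}

\begin{proof}
Let $p=p_{u|c}$ be regular. Given menus $A$ and $B$, put $S=A\cup B$ and $T=c(A)\cup c(B)$. If $x\in T$, regularity gives $p(x,S)\le p(x,T)$. If $x\in S\setminus T$, then $x$ is discarded from $A$ or from $B$, so regularity gives $p(x,S)=0$. Thus $p(\cdot,S)\le p(\cdot,T)$ everywhere. Both sides sum to one, so they are equal, and so are their supports $c(S)$ and $c(T)$.

Conversely, let $c$ be path independent. Take $u=u_\lambda$ with $\lambda>0$ so large that $u(y)\ge|X|\,u(z)$ whenever $v(y)>v(z)$. To verify \eqref{eq:reg}, let $A\subsetneq B$ and $x\in A\cap c(B)$. Since
\[
c(B)=c\big(c(A)\cup c(B\setminus A)\big)\subseteq c(A)\cup(B\setminus A),
\]
we have $x\in c(A)$. If $c(A)$ omits some $y\in c(B)$, then by the choice of $\lambda$,
\[
u(c(A))\le u(B)-u(y)\le u(B)-u(B\setminus c(B))=u(c(B)).
\]
Otherwise $c(B)\subseteq c(A)$, and the two denominators are equal because
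\[
c(B)=c(A\cup B)=c\big(c(A)\cup c(B)\big)=c\big(c(A)\cup c(A)\big)=c(A).\qedhere
\]
\end{proof}

\begin{remark}
The first paragraph uses neither thresholds nor logit rules. It shows that the support of any regular stochastic choice function is path independent.
\end{remark}

\subsection{Regularity for every logit rule}

The second characterization pairs property $\alpha$ \citep{sen} with a condition introduced by \citet{cp}.

\begin{definition}[Property $\alpha$]
$A\cap c(B)\subseteq c(A)$ for all menus $A\subseteq B$.
\end{definition}

\begin{definition}[Property $\theta$]
$|c(A)|\le|c(B)|$ for all menus $A\subseteq B$ such that $c(A)$ meets $c(B)$.
\end{definition}

Taken together, the two properties say precisely that
\begin{equation}\label{eq:count}
x\in c(A)\quad\text{and}\quad |c(A)|\le|c(B)|
\qquad\text{whenever } A\subseteq B \text{ and } x\in A\cap c(B).
\end{equation}

\begin{theorem}\label{thm:all}
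In a GTLM, $c$ has properties $\alpha$ and $\theta$ if and only if $p_{u|c}$ is regular for every aligned $u$.
\end{theorem}

\begin{proof}
If $u$ is aligned, then $c(B)$ consists of the $|c(B)|$ elements of $B$ with the largest values of $u$. As $u$ is positive, every $S\subseteq B$ with $|S|\le|c(B)|$ has $u(S)\le u(c(B))$. Taking $S=c(A)$ shows that \eqref{eq:count} implies \eqref{eq:reg}.

Conversely, if \eqref{eq:reg} holds for every aligned $u$, it holds for $u_\lambda$ for every $\lambda>0$. As $\lambda\to0$, we have $u_\lambda(S)\to|S|$ for every set $S$, and \eqref{eq:count} follows.
\end{proof}

\begin{remark}
No menu other than $A$ and $B$ enters the argument. Like the original, it therefore remains valid when choices are observed on an arbitrary collection of menus.
\end{remark}

\section{Application: choice overload}

Fix a GTLM $p=p_{u|c}$. For a function $w$ on $X$, the welfare of a menu $A$ is
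\[
W_w(A)=\sum_{z\in A}w(z)\,p(z,A).
\]

\begin{definition}[Choice overload]
A menu $B$ welfare dominates a menu $A$ if $W_w(B)\ge W_w(A)$ for every aligned $w$.\footnote{The probabilities $p$ stay fixed while $w$ varies, as in Lemma 3 of \citet{cp} and the proof of their Theorem 4. Appendix \ref{app:welfare} shows that the theorem requires this.} We say that $p$ reveals choice overload if there are $x\in A\subseteq B$ such that $p(x,B)>p(x,A)$ and $B$ does not welfare dominate $A$.
\end{definition}

\begin{theorem}\label{thm:overload}
A GTLM $p_{u|c}$ reveals choice overload if and only if $c$ violates property $\alpha$.
\end{theorem}

\begin{proof}
Assume property $\alpha$, and let $p(x,B)>p(x,A)$ with $x\in A\subseteq B$. Then $x\in c(B)$, hence $x\in c(A)$, and hence $u(c(B))<u(c(A))$. It follows that $p(z,B)-p(z,A)$ is positive for every $z\in c(B)$. It is non-positive on the rest of $B$, where $p(z,B)=0$. Given an aligned $w$, put $t=\min_{z\in c(B)}w(z)$. Then $w(z)-t$ is non-negative on $c(B)$ and negative on the rest of $B$. Since both distributions sum to one on $B$,
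\[
W_w(B)-W_w(A)=\sum_{z\in B}\big(w(z)-t\big)\big(p(z,B)-p(z,A)\big)\ge0 .
\]
So $p$ does not reveal choice overload.

Now let $A\subseteq B$ and $x\in A\cap c(B)$ with $x\notin c(A)$. Then $p(x,B)>0=p(x,A)$. Let $h$ be the indicator of $\{z:u(z)>u(x)\}$. By alignment $h=1$ on $c(A)$, while $h(x)=0$, so
\[
W_h(A)=1>1-p(x,B)\ge W_h(B).
\]
Hence $W_w(A)>W_w(B)$ for $w=h+\delta u$ with $\delta>0$ small. This $w$ is a positive, strictly increasing transformation of $u$, so it is aligned, and $p$ reveals choice overload.
\end{proof}

\section{Concluding remarks on regularity and logit precision}

The proofs place the two characterizations at opposite ends of a single scale, the precision $\lambda$ with which the decision-maker applies her first-stage utility in the second stage. Appendix \ref{app:precision}, which is not needed for the theorems, describes the range in between: raising the precision never destroys regularity. Path independence thus says that there is a finite precision from which she is regular, and properties $\alpha$ and $\theta$ say that this precision is zero.

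\appendix

\section{Further results}

\subsection{The critical precision}\label{app:precision}

Let $\Lambda$ be the set of all $\lambda\ge0$ for which $p_{u_\lambda|c}$ is regular.

\begin{proposition}\label{prop:precision}
If $c$ is not path independent, then $\Lambda$ is empty. Otherwise $\Lambda=[\lambda^*,\infty)$ for some $\lambda^*\ge0$, and $\lambda^*=0$ if and only if $c$ has properties $\alpha$ and $\theta$.
\end{proposition}

\begin{proof}
By the proof of Theorem \ref{thm:some}, $\Lambda$ is non-empty exactly when $c$ is path independent. By \eqref{eq:reg}, it is closed, and it contains $0$ exactly when \eqref{eq:count} holds. It remains to show that $\lambda\in\Lambda$ and $\mu>0$ imply $\lambda+\mu\in\Lambda$.

Let $A\subseteq B$ and $x\in A\cap c(B)$, so that $x\in c(A)$ by \eqref{eq:reg} for $u_\lambda$. Put $t=\min_{z\in c(B)}u_\mu(z)>0$. The function $u_{\lambda+\mu}-tu_\lambda=(u_\mu-t)u_\lambda$ is non-negative on $c(B)$ and negative on the rest of $B$. Its sum over $c(B)$ is therefore at least its sum over $c(A)$, which gives
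\[
u_{\lambda+\mu}(c(B))-u_{\lambda+\mu}(c(A))\ge t\big[u_\lambda(c(B))-u_\lambda(c(A))\big]\ge0.\qedhere
\]
\end{proof}

\subsection{On the definition of welfare dominance}\label{app:welfare}

Theorem \ref{thm:overload} would fail if the choice probabilities were recomputed from each $w$ used to evaluate welfare. We show this with a first stage that \citet{cp} credit to \citet{horan}.

\begin{example}
Let $X=\{a,b,y,z\}$ and $v=(2,2,1,1)$, with values listed in that order. Let $\varepsilon(A)=1/2$ if $b\in A$ and $\varepsilon(A)=1$ otherwise. Then $y$ and $z$ are discarded exactly when $b$ is present, and nothing else is ever discarded, so property $\alpha$ holds. Take $A=\{a,y,z\}$. The aligned utility $u=(3,3,2,2)$ violates regularity, since $p_{u|c}(a,A)=3/7<1/2=p_{u|c}(a,X)$. The utility $w=(20,5,1,1)$ is also aligned. Its expectation under $p_{w|c}$ is $402/22>18$ on $A$, but only $425/25=17$ on $X$.
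\end{example}

\begin{thebibliography}{99}

\bibitem[Ahumada and \"Ulk\"u(2018)]{ahumada}
Ahumada, A. and \"Ulk\"u, L. (2018). Luce rule with limited consideration. \emph{Mathematical Social Sciences}, 93, 52--56.

\bibitem[Aizerman and Malishevski(1981)]{aizerman}
Aizerman, M. and Malishevski, A. (1981). General theory of best variants choice: Some aspects. \emph{IEEE Transactions on Automatic Control}, 26, 1030--1040.

\bibitem[Aleskerov et~al.(2007)]{aleskerov}
Aleskerov, F., Bouyssou, D. and Monjardet, B. (2007). \emph{Utility Maximization, Choice and Preference}, 2nd edition. Springer.

\bibitem[Ayg\"un and S\"onmez(2013)]{aygun}
Ayg\"un, O. and S\"onmez, T. (2013). Matching with contracts: Comment. \emph{American Economic Review}, 103, 2050--2051.

\bibitem[Block and Marschak(1960)]{block}
Block, H. D. and Marschak, J. (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}, 97--132. Stanford University Press.

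\bibitem[Caliari and Petri(2025)]{cp}
Caliari, D. and Petri, H. (2025). The Luce model, regularity, and choice overload. arXiv:2502.21063.

\bibitem[Echenique and Saito(2019)]{echenique}
Echenique, F. and Saito, K. (2019). General Luce model. \emph{Economic Theory}, 68, 811--826.

\bibitem[Frick(2016)]{frick}
Frick, M. (2016). Monotone threshold representations. \emph{Theoretical Economics}, 11, 757--772.

\bibitem[Horan(2021)]{horan}
Horan, S. (2021). Stochastic semi-orders. \emph{Journal of Economic Theory}, 192, 105171.

\bibitem[Luce(1959)]{luce}
Luce, R. D. (1959). \emph{Individual Choice Behavior: A Theoretical Analysis}. Wiley.

\bibitem[McClellon(2015)]{mcclellon}
McClellon, M. (2015). Non-additive random utility functions. Working paper, Harvard University.

\bibitem[Neyman and Pearson(1933)]{neyman}
Neyman, J. and Pearson, E. S. (1933). On the problem of the most efficient tests of statistical hypotheses. \emph{Philosophical Transactions of the Royal Society A}, 231, 289--337.

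\bibitem[Plott(1973)]{plott}
Plott, C. R. (1973). Path independence, rationality, and social choice. \emph{Econometrica}, 41, 1075--1091.

\bibitem[Sen(1971)]{sen}
Sen, A. K. (1971). Choice functions and revealed preference. \emph{Review of Economic Studies}, 38, 307--317.

\end{thebibliography}

\end{document}
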